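\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\sw#1{{\sb{(#1)}}}
\def\eps{\varepsilon}
\def\ot{\otimes}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}
\def\Cyc{\mathrm{Cyc}}
\def\Tot{\mathrm{Tot}}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\bY{\mathbf Y}
\def\bM{\mathbf M}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\swapnumbers
\newtheorem{statement}{}

\begin{document}

\title{Hopf-cyclic homology with homotopy coherent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of Hopf-cyclic homology are classified up to homotopy. Over any Hopf algebra, the bounded above homotopy coherent coefficients are equivalent to the bounded above {\em mixed anti-Yetter-Drinfeld contramodules}, as conjectured by Shapiro. Boundedness can be dropped if the Hopf algebra is finite-dimensional or has finite homological dimension as a coalgebra, but not in general.
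\end{abstract}
\maketitle

\begin{statement} {\bf Introduction.}
Brzezi\'nski proved in \cite{Brz} that a stable anti-Yetter-Drinfeld contramodule over a Hopf algebra $H$ with bijective antipode attaches a cyclic module to every module coalgebra and a cocyclic module to every module algebra. This enlarged the class of coefficients found in \cite{HKRS}, \cite{JS}. The construction has since been explained by means of trace functors \cite{HKS} and extended to quasi-Hopf algebras and Hopf algebroids \cite{KS}, \cite{Kow}; in \cite{Kow} no inverse of the antipode is needed. In all these papers the trace identities hold strictly. Shapiro \cite{Sha1} identified the stable contramodules with the objects of the ``naive'' cyclic homology category of $H$-modules. He also introduced {\em mixed} contramodules, which are stable only up to homotopy, used them as coefficients for module algebras, and conjectured that they form the true, derived, cyclic homology category; see \cite[Section~1]{Sha2}. As far as we know, this has remained open even for finite-dimensional $H$.

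In this note we determine the full range of coefficients for Brzezi\'nski's construction. Theorem~\ref{thm.cyc} states that it works for mixed contramodules over any Hopf algebra; this is mostly a rearrangement of calculations in the papers just cited. The main result is the converse, Theorem~\ref{thm.main}: every bounded above homotopy coherent system of coefficients comes from a mixed contramodule, and the correspondence is an equivalence of homotopy theories. For finite-dimensional $H$, and for $H$ of finite homological dimension as a coalgebra, no boundedness is needed. This proves Shapiro's conjecture in these cases. Theorem~\ref{thm.ex} shows that for unbounded complexes over a general $H$ the comparison functor is not an equivalence.

Throughout, $H$ is a Hopf algebra over a field $k$, with counit $\eps$, coproduct $\Delta(h)=h\sw1\ot h\sw2$ and antipode $S$, which need not be bijective. Modules are left modules, and $H$ acts diagonally on tensor products. Complexes are graded cohomologically and have differential $\partial$. A complex is {\em bounded above} if its cohomology vanishes in large degrees.
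\end{statement}

\begin{statement} {\bf Mixed anti-Yetter-Drinfeld contramodules.}
For an $H$-module $V$ put $G(V)=\Hom(H,V)$, with the action
$$
(h\cdot f)(x)=h\sw2\cdot f\big(S(h\sw3)\,x\,h\sw1\big),
$$
and define $\eta:V\to G(V)$ and $\mu:GG(V)\to G(V)$ by
$$
\eta(v)(x)=\eps(x)v,\qquad \mu(\Phi)(x)=\Phi(x\sw1)(x\sw2).
$$
These maps are $H$-linear because $S$ is an anti-coalgebra map. Thus $G$ is an exact monad on $H$-modules, as in \cite{Sha1}. Its algebras $(M,\alpha)$ are the left-right {\em anti-Yetter-Drinfeld contramodules} of \cite{Brz}. Indeed, the algebra axioms say that $\alpha:\Hom(H,M)\to M$ is a right contraaction,
\begin{gather*}
\alpha\big(x\mapsto\alpha(y\mapsto f(x\ot y))\big)=\alpha\big(h\mapsto f(h\sw1\ot h\sw2)\big),\\
\alpha\big(x\mapsto\eps(x)m\big)=m,
\end{gather*}
and the $H$-linearity of $\alpha$ is the anti-Yetter-Drinfeld condition. These objects form an abelian category $\cA$, and the forgetful functor is exact. Its left adjoint is $G$, so the coproduct in $\cA$ of objects $G(V_i)$ is $G(\bigoplus V_i)$. In general this differs from their direct sum as vector spaces.

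For $M\in\cA$ set $z(m)=\alpha(x\mapsto x\cdot m)$. Then
\begin{align*}
h\cdot z(m)&=\alpha\big(x\mapsto h\sw2S(h\sw3)xh\sw1\cdot m\big)=z(h\cdot m),\\
z(\alpha(f))&=\alpha\big(h\mapsto h\sw2\cdot f(S(h\sw3)h\sw4h\sw1)\big)\\
&=\alpha\big(h\mapsto h\sw2\cdot f(h\sw1)\big)=\alpha(z\circ f),
\end{align*}
so $z$ is an endomorphism of the identity functor of $\cA$. The contramodule $M$ is {\em stable} if $z=\id$ on $M$.

Given any abelian category with an endomorphism $z$ of the identity functor, a {\em mixed object} is a complex with a graded endomorphism $\theta$ of degree $-1$ such that
$$
\theta^2=0,\qquad \partial\theta+\theta\partial=1-z.
$$
Morphisms commute with $\partial$ and $\theta$, and quasi-isomorphisms are those of the underlying complexes. A complex on which $z=\id$ is regarded as a mixed object with $\theta=0$. The mixed objects of $\cA$ are Shapiro's {\em mixed anti-Yetter-Drinfeld contramodules}.
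\end{statement}

\begin{statement} {\bf Duplicial modules.}
Let $K$ be the category with objects $[n]$, $n\geq0$, whose morphisms $[m]\to[n]$ are the non-decreasing maps $u:\mathbb Z\to\mathbb Z$ such that
$$
u(i+m+1)=u(i)+n+1,\qquad u(m)\leq n.
$$
Up to reversal of the order this is the duplex category of \cite{DK}. It contains the simplicial category, with cofaces $\delta^i$ and codegeneracies $\sigma^j$, and the maps $\tau:[n]\to[n]$, $i\mapsto i-1$. Each morphism is uniquely of the form $g\tau^r$, with $g$ simplicial and $r\geq0$. A {\em duplicial} object, that is, a contravariant functor $u\mapsto u^*$ on $K$, is therefore a simplicial object with operators $t_n=\tau^*$ such that, for $1\leq i\leq n$,
\begin{equation}\label{dup}
\begin{aligned}
d_0t_n&=d_n,& d_it_n&=t_{n-1}d_{i-1},\\
s_0t_n&=t_{n+1}^2s_n,\qquad & s_it_n&=t_{n+1}s_{i-1}.
\end{aligned}
\end{equation}
The operators $z=t_n^{n+1}$ commute with all $u^*$, and cyclic objects are the duplicial objects with $z=\id$. Covariant functors on $K$ are called {\em coduplicial}.

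For a coalgebra $C$, the spaces $C^{\ot n+1}$ form a cocyclic module. Number the factors from $0$. The map $\delta^i:C^{\ot n}\to C^{\ot n+1}$, $i<n$, applies $\Delta$ to factor $i$, the map $\sigma^j$ applies $\eps$ to factor $j+1$, and
$$
\tau(c^0\ot\cdots\ot c^n)=c^1\ot\cdots\ot c^n\ot c^0,\qquad \delta^n=\tau\delta^0.
$$
For $C=H$ these are algebra maps between the algebras $R^n=H^{\ot n+1}$. We write $x^{[i]}\in R^n$ for the tensor with $x\in H$ in factor $i$ and $1$ elsewhere.

A {\em duplicial $R$-module} is a duplicial vector space $Y$ in which each $Y_n$ is an $R^n$-module and
\begin{equation}\label{lin}
u^*\big(u(r)\,y\big)=r\,u^*(y),\qquad u:[m]\to[n],\ r\in R^m,\ y\in Y_n.
\end{equation}
These form an abelian category $\cD$, and $z$ is an endomorphism of its identity functor. Objects with $z=\id$ are called {\em cyclic $R$-modules}. The functor $Y\mapsto Y_p$ is represented by $F_p$, where
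$$
(F_p)_n=\bigoplus_{u:[n]\to[p]}R^p_u .
$$
Here $R^p_u$ is $R^p$ with $R^n$ acting through $u$, and $v^*$ maps $R^p_u$ identically onto $R^p_{uv}$. Thus $\cD$ is the category of modules over a small $k$-linear category, and the $F_p$ are the representable modules. Direct sums of the $F_p$ are called {\em free}. Recall that a complex is {\em K-projective} if every chain map from it to an acyclic complex is null-homotopic. A quasi-isomorphism of K-projective complexes is a homotopy equivalence \cite{Spa}.

\begin{lemma}\label{lem.rect}
Every mixed object $Y$ of $\cD$ has a functorial resolution by a mixed object, $\rho:P(Y)\to Y$, such that the complex underlying $P(Y)$ is K-projective and the projection
$$
P(Y)\to \Cyc(Y):=P(Y)\big/\big((1-z)P(Y)+\theta P(Y)\big)
$$
is a quasi-isomorphism onto a complex of cyclic $R$-modules. The same holds for mixed coduplicial vector spaces.
\end{lemma}

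\begin{proof}
Mixed objects are the modules over a differential graded category whose representable modules are the complexes $F_p[\theta]=(1-z:F_p\to F_p)$, placed in degrees $-1$ and $0$. Let $P(Y)$ be the bar resolution over $k$. It is the union of a sequence of submodules, starting at zero, in which the inclusions split as maps of graded modules and the successive quotients are direct sums of shifts of the $F_p[\theta]$; cf.\ \cite[Section~3.1]{Kel}. (Filter by the length of tensors, and then filter each complex of vector spaces that occurs by its cycles.) Hence the underlying complex is K-projective.

The operator $z$ sends the summand of $(F_p)_n$ labelled by $g\tau^r$ identically onto the one labelled by $g\tau^{r+n+1}$. So $1-z$ is injective on $F_p$, and $F_p[\theta]\to F_p/(1-z)F_p$ is a quasi-isomorphism. Taking the quotient by the images of $1-z$ and $\theta$ preserves direct sums, unions and graded split exact sequences. Therefore $P(Y)\to\Cyc(Y)$ is a quasi-isomorphism. For coduplicial spaces use the covariant representable functors.
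\end{proof}
\end{statement}

\begin{statement} {\bf Hopf-cyclic homology of module coalgebras and algebras.}
For $M\in\cA$ and $H$-modules $V,W$, define
\begin{gather*}
t_{V,W}:\Hom_H(W\ot V,M)\to\Hom_H(V\ot W,M),\\
t_{V,W}(f)(v\ot w)=\alpha\big(x\mapsto f(w\ot x\cdot v)\big).
\end{gather*}
The map $t_{V,W}(f)$ is $H$-linear, since
\begin{align*}
t_{V,W}(f)(h\sw1 v\ot h\sw2 w)&=\alpha\big(x\mapsto f(h\sw2w\ot h\sw3S(h\sw4)xh\sw1v)\big)\\
&=\alpha\big(x\mapsto h\sw2\cdot f(w\ot S(h\sw3)xh\sw1v)\big)\\
&=h\cdot t_{V,W}(f)(v\ot w).
\end{align*}
The maps $t_{V,W}$ are natural in $V$, $W$ and $M$. The contramodule axioms and the definition of $z$ give
\begin{equation}\label{trace}
t_{U\ot V,W}=t_{U,V\ot W}\circ t_{V,W\ot U},\qquad t_{k,W}=\id,\qquad t_{V,k}(f)=z\circ f.
\end{equation}

For an $H$-module coalgebra $C$, set $C^H_n(C,M)=\Hom_H(C^{\ot n+1},M)$ and
$$
d_if=f\circ\delta^i\ \ (i<n),\quad s_jf=f\circ\sigma^j,\quad t_n=t_{C,C^{\ot n}},\quad d_n=d_0t_n .
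$$
For an $H$-module algebra $A$, set $C_H^n(A,M)=\Hom_H(A^{\ot n+1},M)$ and write the arguments of cochains as $a^n\ot\cdots\ot a^0$. For $i<n$, let $\delta^i$ be the operator induced by the product $a^{i+1}a^i$. Let $\sigma^j$ be induced by inserting $1$ immediately to the left of $a^j$, and put $\tau=t_{A,A^{\ot n}}$ and $\delta^n=\tau\delta^0$. When $M$ is a mixed object, apply these definitions in each degree, with $\partial$ and $\theta$ acting by composition.

\begin{theorem}\label{thm.cyc}
Let $M$ be a mixed anti-Yetter-Drinfeld contramodule over any Hopf algebra $H$. Then $C^H_*(C,M)$ is a mixed duplicial vector space, naturally quasi-isomorphic to a complex of cyclic modules. Likewise, $C_H^*(A,M)$ is a mixed coduplicial vector space, naturally quasi-isomorphic to a complex of cocyclic modules.
\end{theorem}

\begin{proof}
The simplicial identities not involving last faces follow from the coalgebra axioms. Naturality of $t_{V,W}$ in $W$ gives $d_it_n=t_{n-1}d_{i-1}$ for $1\leq i<n$, and $s_it_n=t_{n+1}s_{i-1}$ for $1\leq i\leq n$. By \eqref{trace}, $t_n^j=t_{C^{\ot j},C^{\ot n+1-j}}$ for $j\leq n+1$. Naturality in $V$ with respect to $\Delta$ thus gives
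$$
d_nt_n=d_0t_n^2=t_{n-1}d_{n-1}.
$$
Naturality with respect to $\eps$, together with $t_{k,W}=\id$, gives
$$
(t_{n+1}s_nf)(c^0\ot\cdots\ot c^{n+1})=\eps(c^0)f(c^1\ot\cdots\ot c^{n+1}),
$$
whence $t_{n+1}^2s_n=s_0t_n$ and $d_{n+1}s_n=\id$. This proves \eqref{dup}. The remaining identities, $d_id_n=d_{n-1}d_i$ for $i<n$ and $d_{n+1}s_j=s_jd_n$ for $j<n$, follow by writing each last face as $d_0t$ and moving $t$ to the right. Finally $t_n^{n+1}f=z\circ f$ by \eqref{trace}, so $\partial\theta+\theta\partial=1-t_n^{n+1}$.

For $A$ the same steps give the opposite relations, with the product and the unit in place of $\Delta$ and $\eps$. In both cases the last assertion is Lemma~\ref{lem.rect} for the Hopf algebra $k$.
\end{proof}

If $M$ is stable and concentrated in degree zero, then $C^H_*(C,M)$ is the cyclic module of \cite[Theorem~1]{Brz}. For bijective $S$, the cocyclic module of \cite[Theorem~2]{Brz} is obtained by applying the second statement to $H^{\rm cop}$ and $A^{\rm op}$.
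\end{statement}

\begin{statement} {\bf Coefficient systems.}\label{sec.sys}
For $M\in\cA$ put $N(M)=C^H_*(H,M)$, and let $R^n$ act on $N(M)_n=\Hom_H(R^n,M)$ by $(rf)(r')=f(r'r)$. The formulae for $d_i$, $s_j$ and $t_n$ show that \eqref{lin} holds. So we have a functor $N:\cA\to\cD$, with $N(z)=z$ and $N(M)_0=M$.

For $Y\in\cD$ and $n\geq1$ define
$$
e:Y_n\to\Hom(H,Y_{n-1}),\qquad e(y)(x)=d_0\big(x^{[1]}y\big).
$$
A complex in $\cD$ is {\em homotopy cartesian} if all the maps $e$ are quasi-isomorphisms. A {\em coefficient system} is a homotopy cartesian complex of cyclic $R$-modules.

For $Y=N(M)$ we have $e(f)(x)(a\ot w)=f(a\sw1\ot a\sw2x\ot w)$. Since $a\ot x\mapsto a\sw1\ot a\sw2x$ is bijective, so is $e$. Hence $N(M)_n\simeq\Hom(H^{\ot n},M)$, the functor $N$ is exact, and it takes all complexes to homotopy cartesian ones. A mixed contramodule $M$ therefore gives a coefficient system
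$$
\bY(M)=\Cyc(N(M)).
$$

Any $Y\in\cD$ can serve as a coefficient for an $H$-module coalgebra $C$. The spaces
$$
C_n(C,Y)=\Hom_{R^n}(C^{\ot n+1},Y_n)
$$
form a duplicial vector space under $\varphi\mapsto u^*\circ\varphi\circ u$, which is cyclic if $Y$ is. Evaluation at $1\in R^n$ identifies $C_*(C,N(M))$ with $C_*^H(C,M)$, operators included.

Coefficient systems are the objects of the derived cyclic homology category of $H$-modules. Let us spell this out, although it is not used in the proofs. The cyclic bar construction of the monoidal derived $\infty$-category $D(H)$ is $[n]\mapsto D(R^n)$, with the functors of restriction of scalars. Following \cite{Sha1}, its cyclic homology is the limit, over Connes' cyclic category, of the diagram of right adjoints $\mathrm{RHom}_{R^m}(R^n,-)$. By \cite[Theorem~1.1]{Har} and the remarks following it, such a limit, for a diagram of left proper combinatorial model categories, is presented by the homotopy cartesian sections. With the injective model structures, these are the complexes of cyclic $R$-modules for which all the maps
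$$
Y_n\to\mathrm{RHom}_{R^m}(R^n,Y_m)
$$
are quasi-isomorphisms. Via $\delta^0$, the module $R^n$ is free over $R^{n-1}$ on the $x^{[1]}$, with $x$ running over a basis of $H$. So for $\delta^0$ the displayed map is $e$. The condition for the other cofaces follows by rotation, and for codegeneracies from $\sigma^j\delta^j=\id$ and the two-out-of-three property.
\end{statement}

\begin{statement} {\bf From coefficient systems to contramodules.}
Let $Y\in\cD$. We regard $Y_n$ as an $H$-module through the morphism $[0]\to[n]$, $0\mapsto0$, which induces
$$
H\to R^n,\qquad h\mapsto h\sw{n+1}\ot h\sw1\ot\cdots\ot h\sw n .
$$
The faces $d_i$, $i\geq1$, are $H$-linear because $\delta^i(0)=0$. So is $e:Y_n\to G(Y_{n-1})$, since by \eqref{lin}
\begin{align*}
(h\cdot e(y))(x)&=d_0\big((h\sw{n+1}\ot h\sw{n+2}S(h\sw{n+3})xh\sw1\ot h\sw2\ot\cdots\ot h\sw n)\,y\big)\\
&=d_0\big(x^{[1]}(h\cdot y)\big).
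\end{align*}
We thus have morphisms $b_i:G(Y_n)\to G(Y_{n-1})$ in $\cA$,
$$
b_0=\mu\circ G(e),\qquad b_i=G(d_i)\quad(1\leq i\leq n).
$$
They satisfy
\begin{equation}\label{dec}
e\,d_{i+1}=b_i\,e\quad(i\geq0),\qquad e\,s_0=\eta .
\end{equation}
Indeed, for $i\geq1$ the first identity follows from $\delta^{i+1}(x^{[1]})=x^{[1]}$ and $d_0d_{i+1}=d_id_0$. For $i=0$, both sides evaluated at $y$ and $x$ are equal to
$$
d_0d_0\big((1\ot x\sw1\ot x\sw2\ot1\ot\cdots\ot1)\,y\big).
$$
The second identity follows from $\sigma^0(x^{[1]})=\eps(x)1$.

By \eqref{dec}, $b_0b_j=\mu\, G(b_{j-1}e)=b_{j-1}b_0$ for $j\geq1$, and the other face identities are clear. Hence the objects $B_n(Y)=G(Y_n)$, with the differential $\sum(-1)^ib_i$, form a chain complex $B(Y)$ in $\cA$. Define
$$
L(Y)=\mathrm{coker}\big(b_0-b_1:G(Y_1)\to G(Y_0)\big).
$$

\begin{lemma}\label{lem.adj}
The functor $L$ is left adjoint to $N$. In simplicial degree zero the unit is the map $Y_0\to L(Y)$ induced by $\eta$. The adjunction extends degreewise to mixed objects.
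\end{lemma}

\begin{proof}
Morphisms $L(Y)\to M$ correspond to $H$-linear maps $f:Y_0\to M$ such that
\begin{equation}\label{cond}
f(d_1y)=\alpha\big(x\mapsto f(d_0(x^{[1]}y))\big),\qquad y\in Y_1.
\end{equation}
Let $\ell:[0]\to[n]$ be given by $0\mapsto n$. It induces the iterated coproduct $H\to R^n$. A morphism $\varphi:Y\to N(M)$ is determined by its component $f=\varphi_0:Y_0\to M$, through
\begin{equation}\label{phi}
\varphi_n(y)(r)=f\big(\ell^*(ry)\big),
\end{equation}
and its compatibility with $d_1:Y_1\to Y_0$ gives \eqref{cond}.

Conversely, let $f$ satisfy \eqref{cond}. Formula \eqref{phi} defines $R^n$-linear maps $Y_n\to N(M)_n$. They commute with the $s_j$ and with the $d_i$, $i<n$, because $\sigma^j$ and these $\delta^i$ preserve the last vertex. It remains to treat $t_n$. Let $w:[1]\to[n]$ be given by $w(0)=n-1$, $w(1)=n$. Thus $w=(\delta^0)^{n-1}$ for $n\geq1$, and $w=\sigma^0\tau$ for $n=0$. In both cases
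$$
w\delta^0=\ell,\qquad w\delta^1=\tau\ell,\qquad w(x^{[1]})=x^{[n]}.
$$
Applying \eqref{cond} to $w^*y$, for $y\in Y_n$, we get
$$
f(\ell^*t_ny)=\alpha\big(x\mapsto f(\ell^*(x^{[n]}y))\big).
$$
With $\tau(r)y$ in place of $y$, this reads $\varphi_n(t_ny)(r)=(t_n\varphi_n(y))(r)$. The adjunction follows.

Let $\iota:Y\to NL(Y)$ be the unit. The endomorphisms $L(z)$ and $z$ of $L(Y)$ are adjoint to $\iota z$ and $N(z)\iota=z\iota$ respectively, so they are equal. Hence both functors preserve mixed objects, and the unit and counit commute with $\theta$ by naturality.
\end{proof}

\begin{lemma}\label{lem.free}
If $Y$ is free, then $B(Y)\to L(Y)$ is a homotopy equivalence of complexes in $\cA$.
\end{lemma}

\begin{proof}
The functor $B$ preserves coproducts, so we may take $Y=F_p$. A morphism $u:[n]\to[p]$ is the same as a sequence of integers
$$
u_0\leq\cdots\leq u_n\leq\min(p,\,u_0+p+1).
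$$
The $H$-module $R^p_u$ depends only on $j=u_0$; call it $W_j$. Then $B_n(Y)$ is the coproduct in $\cA$ of the objects $G(W_{u_0})$, and $b_i$ maps the summand of $u$ to the summand of the sequence with $u_i$ deleted. For $i\geq1$ this map is the identity. It is also the identity for $i=0$ when $u_0=u_1$, since then $u$ factors through $\sigma^0$, so that $u(x^{[1]})=\eps(x)1$ and $b_0=\mu\, G(\eta)$ on this summand.

For $j\leq p$, let $B^{(j)}$ be the subcomplex given by the summands with $u_0\geq j$, and let $B^{(p+1)}=0$. Put $c=\min(p,j+p+1)$. By the preceding paragraph,
$$
B^{(j)}/B^{(j+1)}\simeq G(W_j)\ot T_j,
$$
where $T_j$ is the unnormalised chain complex of the nerve of the ordered set $\{j,\ldots,c\}$ relative to the nerve of $\{j+1,\ldots,c\}$. For $j<p$ both sets are non-empty, so $T_j$ is contractible. For $j=p$ it is the chain complex of a point.

A termwise split inclusion with contractible quotient splits as a map of complexes. Hence $B(Y)$, the colimit of the $B^{(j)}$, is the coproduct of $B^{(p)}$ and a family of contractible complexes. It is therefore homotopy equivalent to a single object in degree zero, necessarily $H_0B(Y)=L(Y)$.
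\end{proof}

To treat unbounded complexes we use the following condition.
\begin{itemize}
\item[(F)] Either $H$ is finite-dimensional, or there is an integer $d$ such that all right $H$-contramodules have projective dimension at most $d$.
\end{itemize}
The second alternative concerns only the coalgebra $H$. It holds, for example, for group algebras and, in characteristic zero, for enveloping algebras of finite-dimensional Lie algebras.

\begin{lemma}\label{lem.unit}
Let $P$ be a K-projective homotopy cartesian complex in $\cD$. If $P$ is bounded above, or if $H$ satisfies {\rm (F)}, then the unit $P\to NL(P)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Both complexes are homotopy cartesian and the unit commutes with $e$. By induction on the simplicial degree, it suffices to show that $P_0\to L(P)$ is a quasi-isomorphism. As $L$ is additive, we may replace $P$ by any K-projective resolution of it.

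Suppose first that $P$ is bounded above. We may assume that its terms are free and vanish in large degrees. Then the double complexes below have finitely many non-zero terms in each total degree. Let $D$ be the double complex with $D_n=P_{n+1}$ and the differential $\sum_{i=0}^n(-1)^id_{i+1}$ in the direction of $n$. Consider the maps
$$
P_0\xrightarrow{\ s_0\ }\Tot\,D\xrightarrow{\ e\ }\Tot\,B(P)\longrightarrow L(P).
$$
The augmented complex $\cdots\to D_1\to D_0\xrightarrow{d_1}P_0$ is contracted by $s_0$, so the first map is a quasi-isomorphism. The second is a chain map by \eqref{dec}, and a quasi-isomorphism because $P$ is homotopy cartesian. The third is a quasi-isomorphism by Lemma~\ref{lem.free}. Since $es_0=\eta$, the composite is the unit.

Now assume (F), and put $d=0$ if $H$ is finite-dimensional. By the construction of \cite{Spa}, we may take $P$ to be the union of complexes $P^{(0)}\subset P^{(1)}\subset\cdots$ with the following properties. Their terms, and the terms of their quotients by one another, are free and vanish in large degrees; and $P^{(j)}$ resolves the canonical truncation of $P$ in degrees at most $j$. All these complexes and quotients are homotopy cartesian, because this is a condition on cohomology. Fix $j$ and put
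$$
Q_l=L(P^{(l)}/P^{(j)}),\qquad l\geq j.
$$
By the first part, $Q_l$ is exact in degrees $\leq j$. Its terms are of the form $G(V)$, because $L$ preserves coproducts and $L(F_p)=G(H^{\ot p+1})$ by adjunction.

We claim that the coproduct $\coprod_l Q_l$ in $\cA$ is exact in degrees $\leq j-d$. If $H$ is finite-dimensional, then $G$ commutes with direct sums, and the claim is clear. Otherwise, note that the $G(V)$ are free contramodules and that their coproducts in $\cA$ are also their coproducts as contramodules. The cokernel of $Q_l^{j-d}\to Q_l^{j-d+1}$ is a $d$-th syzygy, hence is projective. So $Q_l$ is homotopy equivalent, as a complex of contramodules, to a complex concentrated in degrees $>j-d$. Coproducts preserve homotopy equivalences, and the claim follows.

The telescope sequence which presents $P/P^{(j)}$ as the union of the $P^{(l)}/P^{(j)}$ is termwise split. Applying $L$ gives an exact sequence
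$$
0\to\coprod_lQ_l\to\coprod_lQ_l\to L(P/P^{(j)})\to0 .
$$
Thus $L(P/P^{(j)})$ is exact in degrees $<j-d$. In these degrees both $L(P^{(j)})\to L(P)$ and $P_0^{(j)}\to P_0$ induce isomorphisms on cohomology. The lemma for $P^{(j)}$, with $j$ arbitrarily large, now gives the lemma for $P$.
\end{proof}

The use of the shifted complex $D$ is the familiar one from descent theory. A related description of homotopy limits of cosimplicial differential graded categories, by $A_\infty$-comodules, is given in \cite{AO}.
\end{statement}

\begin{statement} {\bf Classification of coefficients.}
For a coefficient system $Y$, define a mixed anti-Yetter-Drinfeld contramodule by
$$
\bM(Y)=LP(Y).
$$

\begin{theorem}\label{thm.main}
Let $H$ be any Hopf algebra. The functors $\bY$ and $\bM$ preserve quasi-isomorphisms. Between bounded above mixed anti-Yetter-Drinfeld contramodules and bounded above coefficient systems, they are mutually inverse up to chains of natural quasi-isomorphisms. In particular, they induce equivalences of the corresponding derived categories and derived $\infty$-categories. If $H$ satisfies {\rm (F)}, the same holds without the boundedness assumption.
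\end{theorem}

\begin{proof}
The functor $N$ is exact, and $\Cyc$ is naturally quasi-isomorphic to the identity. So $\bY$ preserves quasi-isomorphisms and boundedness above. The functor $P$ turns a quasi-isomorphism of mixed objects into a homotopy equivalence of the underlying complexes. Hence $LP$ preserves quasi-isomorphisms.

From now on assume that the objects are bounded above, or that (F) holds. For a coefficient system $Y$, Lemmas~\ref{lem.rect}--\ref{lem.unit} give quasi-isomorphisms of mixed objects
\begin{equation}\label{zig}
Y\xleftarrow{\ \rho\ }P(Y)\longrightarrow N\bM(Y).
\end{equation}
In simplicial degree zero they show that $\bM$ preserves boundedness above. Since $z=\id$ and $\theta=0$ on $Y$, the map $\rho$ factors through a quasi-isomorphism $\Cyc(Y)\to Y$. Applying $\Cyc$ to \eqref{zig} yields natural quasi-isomorphisms of coefficient systems
$$
\bY\bM(Y)\longleftarrow\Cyc(P(Y))\longrightarrow\Cyc(Y)\longrightarrow Y .
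$$

For a mixed contramodule $M$, let $\kappa:LP(NM)\to M$ be adjoint to $\rho:P(NM)\to NM$. Then $\rho$ is the composite of the unit with $N(\kappa)$. By Lemma~\ref{lem.unit}, $N(\kappa)$ is a quasi-isomorphism, and so is $\kappa=N(\kappa)_0$. Applying $LP$ to $\Cyc(NM)\leftarrow P(NM)\to NM$ yields natural quasi-isomorphisms of mixed contramodules
$$
\bM\bY(M)\longleftarrow LP(P(NM))\longrightarrow LP(NM)\xrightarrow{\ \kappa\ }M .
$$
Functors which preserve weak equivalences and are inverse up to natural weak equivalences induce inverse equivalences of localisations, both ordinary and $\infty$-categorical.
\end{proof}

\begin{corollary}
Let $Y$ be a coefficient system, assumed bounded above unless $H$ satisfies {\rm (F)}. For all $H$-module coalgebras $C$ which are projective as $H$-modules, $C_*(C,Y)$ is naturally quasi-isomorphic to $C^H_*(C,\bM(Y))$ as a mixed duplicial vector space.
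\end{corollary}

\begin{proof}
The $R^n$-module $C^{\ot n+1}$ is projective, so $C_*(C,-)$ is exact. Apply this functor to \eqref{zig}.
\end{proof}

Thus homotopy coherent coefficients produce no homology theories of such coalgebras beyond those of Theorem~\ref{thm.cyc}. On the other hand, stable contramodules do not suffice. For Sweedler's Hopf algebra over an algebraically closed field of characteristic zero, mixed contramodules are not equivalent even to mixed complexes of stable ones \cite{Sha2}.
\end{statement}

\begin{statement} {\bf An unbounded counterexample.}
The obstruction to removing (F) is that coproducts of contramodules need not be exact. The example below is modelled, dually, on Neeman's derived categories that are not left complete \cite{Nee}.

Let $H$ be the divided power Hopf algebra in countably many variables. It has a basis $\gamma_a$, indexed by the finitely supported sequences $a$ of non-negative integers, and
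$$
\Delta(\gamma_a)=\sum_{b+c=a}\gamma_b\ot\gamma_c .
$$
In characteristic zero it is the enveloping algebra of an abelian Lie algebra of countable dimension.

\begin{theorem}\label{thm.ex}
For this Hopf algebra, over any field, the functor induced by $\bY$ on unbounded derived categories is not fully faithful.
\end{theorem}

\begin{proof}
Since $H$ is commutative, every contramodule becomes a stable anti-Yetter-Drinfeld contramodule when $H$ acts through $\eps$. We identify the free contramodule $\Hom(H,W)$ with the space $W[[x]]$ of all formal series $\sum_a w_ax^a$ in variables $x_1,x_2,\ldots$.

Let $V$ have a basis $v_1,v_2,\ldots$, put $E_i=(\Lambda^iV)^*$, and define $\iota_l:E_{i+1}\to E_i$ by $(\iota_l\xi)(\omega)=\xi(v_l\wedge\omega)$. The Koszul complex $H\ot\Lambda^*V$ is a resolution of the trivial comodule $k$, being the union of the Koszul complexes in finitely many variables. Its dual is a resolution $Q\to k$ by free contramodules, with
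$$
Q^{-i}=E_i[[x]],\qquad \partial=\sum_lx_l\iota_l .
$$
Let $X$ be the coproduct of the complexes of contramodules $Q[-j]$, $j\geq0$, with the inclusions $i_j:Q[-j]\to X$. It is K-projective, so it is also their coproduct in the derived category of contramodules. Its terms are
$$
X^q=\Big(\bigoplus_{j\geq0}E_{j-q}\Big)[[x]],
$$
where $E_i=0$ for $i<0$, and it is a subcomplex of $\prod_jQ[-j]$.

We first show that $H^{-1}(X)\neq0$. Choose pairwise disjoint sets $I_j$ of $j+2$ positive integers. Let $\xi_j\in E_{j+2}$ take the value $1$ on $\bigwedge_{l\in I_j}v_l$ and $0$ on the other basis vectors. Then $\iota_l\xi_j\neq0$ exactly when $l\in I_j$. The series
$$
y=\sum_j\sum_{l\in I_j}x_l\,\iota_l\xi_j
$$
belongs to $X^{-1}$, because each variable occurs for at most one $j$. Its $j$-th component is $\pm\partial\xi_j$, so $y$ is a cycle. Suppose that $y=\partial g$, and let $(g_j)\in\bigoplus_jE_{j+2}$ be the constant term of $g$. Comparison of the coefficients of $x_l$, $l\in I_j$, gives $\iota_lg_j=\pm\iota_l\xi_j\neq0$. Thus $g_j\neq0$ for all $j$, which is impossible in a direct sum.

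Now let $Z$ be the complex with zero differential and with $k$ in each degree $j\geq0$. Let $\pi:X\to Z$ be induced by the augmentations. Regard $Q[-j]$, $X$ and $Z$ as complexes of stable contramodules. On such complexes $\bY$ is naturally quasi-isomorphic to $N$. Direct sums of cyclic $R$-modules are exact, and $N(Z)=\bigoplus_jN(k)[-j]$. So the maps $N(\pi i_j)$ exhibit $N(Z)$ as the coproduct of the $N(Q[-j])$ in the derived category of cyclic $R$-modules. Hence there is a morphism $s':N(Z)\to N(X)$ in that category with $s'N(\pi i_j)=N(i_j)$ for all $j$.

The derived category of coefficient systems is a full subcategory of this one, since coefficient systems are closed under quasi-isomorphisms. If $\bY$ were fully faithful, $s'$ would therefore come from a morphism $s:Z\to X$ with $s\pi i_j=i_j$ for all $j$. Passing to the derived category of contramodules, where $X$ is the coproduct, we would get $s\pi=\id_X$. Then $H^{-1}(X)$ would be a retract of $H^{-1}(Z)=0$, a contradiction.
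\end{proof}
\end{statement}

\begin{statement} {\bf Final remarks.}
A coefficient system does not directly give a cocyclic module for a module algebra, since the cofaces would require inverses of the maps $e$. Theorem~\ref{thm.main} removes this difficulty: one replaces $Y$ by $\bM(Y)$ and applies Theorem~\ref{thm.cyc}.

Two questions are left open. Condition (F) is sufficient for the unbounded statement, and Theorem~\ref{thm.ex} shows that some condition is needed, but we have not characterised the Hopf algebras for which that statement holds. We have also not treated quasi-Hopf algebras or Hopf algebroids, for which only the strict coefficients are described in \cite{KS}, \cite{Kow}.
\end{statement}

\end{document}
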